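\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GradAlg}{GradAlg}
\DeclareMathOperator{\PGor}{PGor}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
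\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Obstructions, duality and symbolic squares\\ for Gorenstein algebras of codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the deformations of an arbitrary Gorenstein quotient $A=R/I$ of
codimension four, when $2$ is invertible. The obstruction module of $A$ is
the kernel of $S_2(I)\to I^2$. For graded $A$ we obtain a closed formula for the
expected dimension of the Hilbert scheme and of $\PGor(H)$. For an isolated
singularity in $n$-space we prove that the cotangent cohomology modules $T^i$
and $T^{n-i}$ are dual for $2\le i\le n-2$. If $n$ is even, the embedding
dimension of the versal base, corrected by an alternating sum of the
$\dim T^i$, is constant along every arc in the base. This determines the
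dimension of each generically reduced component in terms of the singularities
of its general fibre. It also gives a necessary and sufficient condition for a
smoothable singularity to be unobstructed. Finally we prove the
Eisenbud--Mazur containment $I^{(2)}\subseteq\mm I$ for every Gorenstein ideal
of codimension four, including odd and mixed characteristic.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $R=k[x_1,\dots,x_n]$, and let $\GradAlg^H(R)$ be the scheme of graded
quotients of $R$ with Hilbert function $H$. At a Gorenstein quotient $A$ it has
the same local structure as the Hilbert scheme of $\pp^{n-1}$ if $\dim A\ge2$,
as the postulation Hilbert scheme if $\dim A=1$, and as the scheme $\PGor(H)$ of
Iarrobino and Kanev if $\dim A=0$; see \cite{IK,K98,K07}. In codimension at
most three it is smooth at $A$, of known dimension \cite{K98,KM}.

In codimension four the structure theory is much less explicit
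\cite{Re,CGNW}, and families have mostly been studied one construction at a
time. Kleppe \cite{K07} treats zero loci of sections of maximal
Cohen--Macaulay modules on a larger Cohen--Macaulay quotient $B$. He proves
unobstructedness and dimension formulas under vanishing hypotheses for certain
$\Ext$-groups over $B$. The results below hold for all Gorenstein algebras of
codimension four, however they are constructed.

Write $H(t)$ for the Hilbert series of $A=R/I$, and let $R(-D)$ be the last
module in its minimal resolution. Thus $D$ is the degree of the polynomial
$(1-t)^nH(t)$. Put
\[
\eta(v)=\dim (I/I^2)_v,\qquad \delta=\ker\bigl(S_2(I)\to I^2\bigr),
\]
and define integers $\Phi_v$, which depend only on $H$ and $n$, by
\begin{equation}\label{Phi}
\sum_v\Phi_v\,t^v=\tfrac12\Bigl((1+t)^nH(t^2)-(1-t)^nH(t)^2\Bigr).
\end{equation}

\begin{theorem}\label{thmdim}
Let $A=R/I$ be a graded Gorenstein quotient of codimension four and of any
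dimension, over a field of characteristic $\ne2$. Then
$\HH^2(R,A,A)\simeq\delta(D)$, and for every $v$
\[
\dim\Hom_R(I,A)_v-\dim\HH^2(R,A,A)_v=\Phi_{D+v}-\eta(D+v).
\]
Consequently
\[
\Phi_D-\eta(D)\ \le\ \dim_{(A)}\GradAlg^H(R)\ \le\ \Phi_D-\eta(D)+\dim\delta_D ,
\]
with equality on the right if and only if $A$ is unobstructed as a graded
$R$-algebra. In particular, if $S_2(I)_D\to (I^2)_D$ is injective, then
$\GradAlg^H(R)$ is smooth at $(A)$, of dimension $\Phi_D-\eta(D)$.
\end{theorem}

For an Artinian algebra, the Hilbert function of $I^2$ therefore determines the
dimension of the obstruction space as well as that of the tangent space.

\begin{corollary}\label{corart}
If moreover $A$ is Artinian of socle degree $j$, then
\[
\dim\HH^2(R,A,A)_0=\eta(j)+\eta(j+4)-\Phi_{j+4},
\]
and $\ \Phi_{j+4}-\eta(j+4)\le\dim_{(A)}\PGor(H)\le\eta(j)$.
\end{corollary}

Our second result is a Poincar\'e duality for the modules
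$T^i=\HH^i(R,A,A)$, $i\ge2$. Let $(-)^\vee$ denote the Matlis dual.

\begin{theorem}\label{thmdual}
Let $R$ be a regular local ring of dimension $n$ containing $1/2$. Let $I$ be a
Gorenstein ideal of codimension four which is a local complete intersection on
the punctured spectrum. Then
\[
T^i\simeq (T^{n-i})^\vee\qquad\text{for }2\le i\le n-2 .
\]
For a homogeneous ideal of $k[x_1,\dots,x_n]$ with the same properties, $T^i_v$
is dual to $T^{n-i}_{-n-v}$.
\end{theorem}

When $T^2\ne0$, the numbers $\dim T^1$ and $\dim T^2$ normally give only bounds
for the dimension of a family. In even dimension the higher $T^i$ turn these
bounds into an equality. Let $X\subset(\CC^n,0)$ be an isolated Gorenstein
singularity of codimension four, let $T^1$ be its space of first order
deformations, and put
\[
\tau_i(X)=\dim T^i,\qquad \rho(X)=\sum_{i=2}^{n-2}(-1)^i\tau_i(X).
\]
For a nearby fibre $X_s$ of a deformation, $\rho(X_s)$ denotes the sum of
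$\rho$ over the singular points of $X_s$.

\begin{theorem}\label{thmcons}
Suppose $\dim X$ is even, and let $S$ be the base of the semiuniversal
deformation of $X$. Let $j\colon(\CC,0)\to(S,0)$ be a holomorphic arc, and let
$s=j(t)$ with $t\neq0$ small. Then
\begin{equation}\label{cons}
\dim T_sS-\tfrac12\rho(X_s)=\tau_1(X)-\tfrac12\rho(X).
\end{equation}
In particular:
\begin{itemize}
\item[\rm A)] A generically reduced component of $S$ with general fibre $X_s$
has dimension $\tau_1(X)-\frac12\bigl(\rho(X)-\rho(X_s)\bigr)$.
\item[\rm B)] Every smoothing component has dimension
$\tau_1(X)-\frac12\rho(X)$.
\item[\rm C)] If $X$ is smoothable, then $\rho(X)\ge0$, and $X$ is unobstructed
if and only if $\rho(X)=0$.
\end{itemize}
\end{theorem}

For a surface in $\CC^6$ the dimension in B) is $\tau_1-\tau_2+\frac12\tau_3$,
by Theorem~\ref{thmdual}. So a smoothable one is unobstructed exactly when
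$\tau_3=2\tau_2$. For Gorenstein surfaces a different formula for this
dimension, in terms of a resolution of the singularity, is due to Wahl
\cite{Wa} and Greuel and Looijenga \cite{GL}. In odd dimension no formula as in
B) is possible (Example~\ref{exsing}).

The last result concerns the symbolic square
\[
I^{(2)}=\{f\in I: f\in I^2R_\fp\text{ for all }\fp\in\Ass R/I\}.
\]
Eisenbud and Mazur \cite{EM} conjectured that $I^{(2)}\subseteq\mm I$ for
radical ideals in regular local rings of characteristic zero. They proved this
for several classes, among them quasi-homogeneous ideals and licci ideals. The
licci case includes Gorenstein ideals of codimension three, but a Gorenstein
ideal of codimension four need not be licci. They also gave counterexamples of
codimension three in positive characteristic.

\begin{theorem}\label{thmEM}
Let $(R,\mm)$ be a Noetherian local ring containing $1/2$, and let $I$ be a
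perfect Gorenstein ideal of grade four.
\begin{itemize}
\item[\rm A)] $I^{(2)}\subseteq\fa I\subseteq\mm I$, where $\fa$ is generated by
the entries of a minimal presentation matrix of $I$.
\item[\rm B)] Suppose $R$ is regular and $I$ is radical. If $f,g$ belong to a
minimal generating set of $I$, then they belong to a regular system of
parameters of $R_\fp$ for some minimal prime $\fp$ of $I$.
\end{itemize}
\end{theorem}

Part B) has content even for homogeneous ideals in characteristic zero: any two
members of a minimal system of equations of an arithmetically Gorenstein
variety of codimension four meet transversally at its general point.

All the proofs start from the square $F\otimes F$ of the resolution of $A$,
split into its symmetric and antisymmetric parts. In even codimension each part
is self-dual. In codimension four each has only three homology modules, and the
self-duality identifies them. The antisymmetric part gives
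Theorems~\ref{thmdim}, \ref{thmdual} and \ref{thmcons}, and the symmetric part
gives Theorem~\ref{thmEM}.

This splitting is an old device. It appears in Weyman's resolutions of
symmetric and exterior powers \cite{We} and in Walker's proof of the total rank
conjecture \cite{Wk}. Formula \eqref{Phi} comes from the second Adams operation
\cite{GS}. The closest earlier work is that of Herzog \cite{He} on conormal
modules in codimension three, and of Vasconcelos \cite{V} on Koszul homology,
conormal modules and exterior squares in codimensions three and four. We claim
no priority for the identification of $\HH^2(R,A,A)$ with $\delta$, or for the
perfection of $\wedge^2I$ (Proposition~\ref{wedge}), both of which are close to
\cite{V}. We prove them in the generality we need. The comparison of $T^i$ on a
fibre and on the total space follows \cite{GL,BC}.

We do not determine the dimension of $\GradAlg^H(R)$ at an obstructed point,
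nor that of a generically non-reduced component of $S$, and we do not treat
residue characteristic two.

Section~\ref{secgraded} deals with graded families, including those of
codimension three and five. Section~\ref{secdual} treats isolated
singularities, and Section~\ref{secEM} symbolic squares. The facts about
$F\otimes F$ are stated in Proposition~\ref{square} and proved in the appendix.

\subsection{Background}

Unless otherwise stated, $R$ is a Noetherian local ring containing $1/2$, or a
polynomial ring over a field of characteristic $\neq2$. In the second case
everything is graded. In the first case all twists are to be ignored. The ideal
$I$ is \emph{Gorenstein of grade $c$}, which means that $A=R/I$ satisfies
\[
\pd_RA=\operatorname{grade}I=c,\qquad \Ext^c_R(A,R)\simeq A(D).
\]

Complexes are indexed homologically, with $C[1]_i=C_{i-1}$ and
$\HH^p(C)=\HH_{-p}(C)$. The truncations $\tau_{\ge a}C$ and $\tau_{\le a}C$
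retain the homology in homological degrees $\ge a$ and $\le a$. Isomorphisms of
complexes are taken in the derived category of $R$.

\begin{lemma}\label{vanish}
Let $C$ be a complex whose homology modules are finitely generated of grade at
least $g$, and vanish in degrees less than $a$. Then $\Ext^j_R(C,R)=0$ for
$j<a+g$, and $\Ext^{a+g}_R(C,R)\simeq\Ext^g_R(\HH_a(C),R)$.
\end{lemma}

\begin{proof}
In the spectral sequence $\Ext^p_R(\HH_q(C),R)\Rightarrow\Ext^{p+q}_R(C,R)$ the
terms with $p<g$ or $q<a$ are zero.
\end{proof}

Let $L$ be the cotangent complex of $R\to A$, so that
$\HH^i(R,A,A)=\Ext^i_A(L,A)$ and $\HH^1(R,A,A)=\Hom_R(I,A)$. We use the
following facts from \cite{An,Q}. The homology modules of $L$ are finitely
generated $A$-modules, with $\HH_0(L)=0$ and $\HH_1(L)=I/I^2$. The formation of
$L$ commutes with localization and with Tor-independent base change. If $I$ is
generated by a regular sequence, then $L\simeq (I/I^2)[1]$. Finally
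\cite[\S6]{Q}, there is a natural morphism
\begin{equation}\label{quillen}
\tau_{\ge1}(A\otimes^{\mathbf L}_RA)\longrightarrow L
\end{equation}
which is bijective on $\HH_1$ and surjective on $\HH_2$. Its kernel on
$\HH_2=\Tor_2^R(A,A)$ is spanned by the products of two elements of
$\Tor_1^R(A,A)$.

Since $\RHom_R(A,R(-D))\simeq A[-c]$, adjunction gives
\begin{equation}\label{adj}
\HH^i(R,A,A)\simeq\Ext^{c+i}_R(L,R(-D)).
\end{equation}

In the graded case, the completed local ring of $\GradAlg^H(R)$ at $(A)$ has
embedding dimension $\dim\Hom_R(I,A)_0$. It is defined by at most
$\dim\HH^2(R,A,A)_0$ equations in a power series ring of that dimension
\cite{K79,La}.

Let $F$ be the minimal free resolution of $A$. The complex $F\otimes_RF$ has the
involution $\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$, and so it splits into
eigencomplexes:
\[
F\otimes_RF=P^+\oplus P^- .
\]
The modules $\HH_i(P^\pm)$ are summands of $\Tor_i^R(A,A)$. Hence they are
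killed by $I$ and vanish for $i>c$. For a complex $C$ put
\[
C^\dagger=\RHom_R(C,R(-2D))[2c],\quad\text{so that}\quad
\HH_i(C^\dagger)=\Ext_R^{2c-i}(C,R(-2D)).
\]

\begin{proposition}\label{square}
\begin{itemize}
\item[(i)] In degrees $0,1,2$ the homology of $P^+$ is $A,\ 0,\ \wedge^2I$, and
that of $P^-$ is $0,\ I/I^2,\ \delta$.
\item[(ii)] $\tau_{\le2}P^-\simeq\tau_{\le2}L$.
\item[(iii)] $(P^\pm)^\dagger\simeq P^\pm$ if $c$ is even, and
$(P^\pm)^\dagger\simeq P^\mp$ if $c$ is odd.
\end{itemize}
\end{proposition}

We write $E$ for the complex in (ii). Its homology is $I/I^2$ in degree $1$ and
$\delta$ in degree $2$.

\section{The expected dimension of graded families}\label{secgraded}

Although $L$ is in general unbounded, the tangent and obstruction modules of a
Gorenstein quotient can be read off from a finite free complex.

\begin{proposition}\label{tangent}
Let $I$ be Gorenstein of grade $c$. Put $P=P^-$ if $c$ is even and $P=P^+$ if
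$c$ is odd. Then $\HH_c(P)=0$, and
\[
\Hom_R(I,A)\simeq\HH_{c-1}(P)(D),\qquad \HH^2(R,A,A)\simeq\HH_{c-2}(P)(D).
\]
\end{proposition}

\begin{proof}
Let $C$ be $L$ or $P^-$. By Proposition~\ref{square}(ii) there is an exact
triangle $\tau_{\ge3}C\to C\to E$. The homology of $C$ is killed by $I$, so
Lemma~\ref{vanish} gives $\Ext^j_R(\tau_{\ge3}C,R)=0$ for $j\le c+2$. Hence
\begin{equation}\label{compare}
\Ext_R^j(L,R)\ \xleftarrow{\ \sim\ }\ \Ext_R^j(E,R)\
\xrightarrow{\ \sim\ }\ \Ext_R^j(P^-,R)\qquad(j\le c+2).
\end{equation}
Now $(P^-)^\dagger\simeq P$ by Proposition~\ref{square}(iii). Together with
\eqref{adj} this gives
\[
\HH^i(R,A,A)\simeq\Ext_R^{c+i}(P^-,R(-D))\simeq\HH_{c-i}(P)(D)
\]
for $i=0,1,2$. For $i=0$ the left side is zero.
\end{proof}

In the graded case we also need the Euler characteristics of $P^\pm$.

\begin{lemma}\label{euler}
Let $R=k[x_1,\dots,x_n]$. The alternating sum of the Hilbert series of the
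modules $\HH_i(P^\pm)$ is
\[
\tfrac12\Bigl((1-t)^nH(t)^2\pm(1+t)^nH(t^2)\Bigr).
\]
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $F$. Count a basis element of homological degree
$i$ and internal degree $v$ with weight $(-1)^it^v$. The total is
$K(t)=(1-t)^nH(t)$, and the total for the product basis of $F\otimes F$ is
$K(t)^2$.

The involution $\sigma$ permutes the product basis up to sign. Only the
elements $x\otimes x$ contribute to its weighted trace, and such an element
contributes $(-1)^it^{2v}$. So the weighted trace is $K(t^2)$, and the total for
$P^\pm$ is $\frac12\bigl(K(t)^2\pm K(t^2)\bigr)$. Divide by $(1-t)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdim}]
Here $c=4$. By Propositions~\ref{square}(i) and \ref{tangent}, the only homology
modules of $P^-$ are
\begin{equation}\label{homology}
\HH_1=I/I^2,\qquad \HH_2=\delta\simeq\HH^2(R,A,A)(-D),\qquad
\HH_3\simeq\Hom_R(I,A)(-D).
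\end{equation}
This proves the first assertion, in the local case as well. In degree $D+v$,
Lemma~\ref{euler} reads
\[
\eta(D+v)-\dim\HH^2(R,A,A)_v+\dim\Hom_R(I,A)_v=\Phi_{D+v},
\]
which is the stated formula. Take $v=0$. The upper bound in the theorem is the
dimension of the tangent space, and the lower bound is that number minus the
dimension of the obstruction space. The remaining assertions follow from the
description of the completed local ring in the background section.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corart}]
Here $n=4$ and $D=j+4$. By Gorenstein duality, $\Hom_A(I/I^2,A)_0$ is dual to
$(I/I^2)_j$. Substitute this in Theorem~\ref{thmdim}.
\end{proof}

\begin{example}
For $H=(1,4,1)$ we have $D=6$, and the series \eqref{Phi} is
\[
9t^2+20t^3-10t^4+20t^5+9t^6 .
\]
Here $I^2=\mm^4$, so $I/I^2$ has Hilbert series $9t^2+20t^3$ and $\Hom_R(I,A)$
has Hilbert series $20t^{-1}+9$. Hence $\HH^2(R,A,A)$ has dimension $10$ and
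lies in degree $-2$, the degree fixed by the symmetry of
Theorem~\ref{thmdual}. We recover the dimension $9$ of the space of quadrics in
$\pp^3$.
\end{example}

\begin{example}
Let $H=(1,4,10,16,22,25,22,16,10,4,1)$. Then $j=10$ and
\[
(1-t)^4H(t)=1-4t^3+3t^4-3t^5+6t^7-3t^9+3t^{10}-4t^{11}+t^{14}.
\]
The coefficients of $t^{14}$ in $(1+t)^4H(t^2)$ and in $(1-t)^4H(t)^2$ are $173$
and $15$, so $\Phi_{14}=79$. Thus at every point of $\PGor(H)$ the dimension is
at least $79-\eta(14)$, and the obstruction space has dimension
$\eta(10)+\eta(14)-79$.

This Hilbert function occurs in \cite[\S3]{K07}, where sections of the dual of a
Koszul homology module give a component of dimension $75$ with vanishing
obstruction space. For those algebras $I^2$ therefore has codimension exactly
$4$ in the forms of degree $14$.
\end{example}

The same argument applies in the two neighbouring codimensions. Define $\Psi_v$
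by
\[
\sum_v\Psi_v\,t^v=\tfrac12\Bigl((1+t)^nH(t^2)+(1-t)^nH(t)^2\Bigr)-H(t).
\]

\begin{corollary}
Let $A$ be a graded Gorenstein quotient of codimension $c$.
\begin{itemize}
\item[\rm A)] If $c=3$, then $\HH^2(R,A,A)=0$ and
$\dim_{(A)}\GradAlg^H(R)=\Psi_D$.
\item[\rm B)] If $c=5$, then
$\dim_{(A)}\GradAlg^H(R)\ge\Psi_D-\dim(\wedge^2I)_D$. If moreover
$\HH_3(P^+)_D=0$, then equality holds and $A$ is unobstructed.
\end{itemize}
\end{corollary}

\begin{proof}
By Propositions~\ref{square}(i) and \ref{tangent}, for $c=3$ we have
$\HH^2(R,A,A)(-D)\simeq\HH_1(P^+)=0$. The homology of $P^+$ is then $A$ in
degree $0$ and $\Hom_R(I,A)(-D)$ in degree $2$. For $c=5$ the homology in
degrees $0,\dots,5$ is
\[
A,\quad 0,\quad \wedge^2I,\quad \HH^2(R,A,A)(-D),\quad \Hom_R(I,A)(-D),\quad 0 .
\]
Apply Lemma~\ref{euler} in degree $D$.
\end{proof}

Part A) is known \cite{K98,KM} and is included for comparison.

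\section{Duality and deformations of isolated singularities}\label{secdual}

From now on $c=4$. Suppose $R$ is regular of dimension $n$. For a bounded
complex $C$ with finitely generated homology, local duality states that
\begin{equation}\label{locdual}
\HH^p_\mm(C)\simeq\Ext_R^{n-p}(C,R(-n))^\vee .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmdual}]
We first express the $T^i$ through $E$. Since $I$ is a local complete
intersection on the punctured spectrum, $\HH_q(L)$ has finite length for
$q\ge2$. Lemma~\ref{vanish} gives $\Ext^j_R(\tau_{\ge3}L,R)=0$ for $j\le n+2$.
Hence, by \eqref{adj},
\begin{equation}\label{TE}
T^i\simeq\Ext_R^{i+4}(E,R(-D))\qquad(2\le i\le n-2).
\end{equation}

Next put $N=\HH_3(P^-)$. By \eqref{homology} there is an exact triangle
$N[3]\to P^-\to E$. Applying $\dagger$ and using $(P^-)^\dagger\simeq P^-$, we
obtain an exact triangle
\[
E^\dagger\xrightarrow{\ u\ }P^-\longrightarrow Q,\qquad
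Q=\RHom_R(N,R(-2D))[5].
\]
By \eqref{compare}, $u$ is bijective on $\HH_i$ for $i\ge3$. So $\tau_{\le2}u$
has the same cone as $u$. With $C=\tau_{\le2}(E^\dagger)$ this gives an exact
triangle
\begin{equation}\label{triangle}
C\longrightarrow E\longrightarrow Q .
\end{equation}

We compute the local cohomology of its outer terms. By biduality,
$\Ext^j_R(Q,R)$ vanishes for $j\ne5$. So \eqref{locdual} gives
\[
\HH^p_\mm(Q)=0\qquad\text{for }p\ne n-5 .
\]
The cohomology of $C$ is $\HH^p(C)=\Ext_R^{p+8}(E,R(-2D))$ for $p\ge-2$, and
zero otherwise. At a non-maximal prime, $E$ is a free $A$-module placed in
degree $1$, so that $\Ext^j_R(E,R)$ vanishes there for $j\neq5$. Thus $C$ has
cohomology of finite length, and $\HH^p_\mm(C)=\HH^p(C)$.

The long exact sequence of \eqref{triangle} now shows that
$\HH^p(C)\simeq\HH^p_\mm(E)$ for $p\le n-6$. Take $p=i-4$ with $2\le i\le n-2$.
By \eqref{TE} and \eqref{locdual},
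\[
T^i(-D)\simeq\HH^{i-4}(C)\simeq\HH_\mm^{i-4}(E)
\simeq\Ext_R^{n-i+4}(E,R(-n))^\vee\simeq\bigl(T^{n-i}(D-n)\bigr)^\vee .
\]
Hence $T^i\simeq(T^{n-i})^\vee(n)$, which proves both statements.
\end{proof}

The total space of a one-parameter deformation may fail to be a complete
intersection along a curve. The part of the duality that we need survives in
that case.

\begin{lemma}\label{torsion}
Let $(\cR,\mm)$ be a regular local ring of dimension $n+1\ge5$ containing $1/2$.
Let $\cA=\cR/\cI$ be Gorenstein of codimension four, and suppose $\cI$ is a
local complete intersection outside a closed set of dimension at most one. Put
$\cT^i=\HH^i(\cR,\cA,\cA)$ for $i\ge 2$. Then
\[
\HH^0_\mm(\cT^2)\simeq\HH^0_\mm(\cT^{n-1})^\vee .
\]
\end{lemma}

\begin{proof}
Let $\cL$ be the cotangent complex of $\cR\to\cA$ and let $\cE=\tau_{\le2}\cL$.
The cohomology of $\cE$ begins in cohomological degree $-2$, where it is $\cT^2$
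by \eqref{homology}. So local duality gives
\[
\HH^0_\mm(\cT^2)\simeq\HH^{-2}_\mm(\cE)\simeq\Ext_\cR^{n+3}(\cE,\cR)^\vee .
\]
In particular $\Ext_\cR^{n+3}(\cE,\cR)$ has finite length.

The homology modules of $\tau_{\ge3}\cL$ have dimension at most one, hence grade
at least $n$. Lemma~\ref{vanish} and \eqref{adj} give an exact sequence
\[
0\to\Ext_\cR^{n+3}(\cE,\cR)\to\cT^{n-1}\to\Ext^n_\cR(\HH_3(\cL),\cR).
\]
Let $y_1,\dots,y_n\in\mm$ be a regular sequence annihilating $\HH_3(\cL)$. The
last module is then $\Hom_\cR(\HH_3(\cL),\cR/(y))$. It has no non-zero submodule
of finite length, because $\depth\cR/(y)=1$. Hence
$\Ext_\cR^{n+3}(\cE,\cR)=\HH^0_\mm(\cT^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcons}]
Let $R=\CC\{x_1,\dots,x_n\}$, and let $A=R/I$ be the local ring of $X$. Note that
$n=\dim X+4$ is even. The arc $j$ induces a deformation $\cA=\cR/\cI$ over
$\CC\{t\}$, where $\cR=\CC\{x,t\}$. By flatness, $\cI$ is Gorenstein of
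codimension four. The union of the singular loci of the fibres is finite over
the $t$-disc, so Lemma~\ref{torsion} applies.

Let $\cT^i$ be as in that lemma for $i\ge2$. Let $\cT^1$ be the cokernel of the
map $\cA^n\to\Hom_\cR(\cI,\cA)$ given by the derivations $\partial/\partial x_l$.
Each $\cT^i$ is a finitely generated $\CC\{t\}$-module. Let $r_i$ be its rank,
and let $\kappa_i$ be the dimension of the kernel of $t$ on it. Then
$\dim\cT^i/t\cT^i=r_i+\kappa_i$.

The sequence $0\to\cA\xrightarrow{t}\cA\to A\to0$ and base change for the
cotangent complex give exact sequences
\[
0\to\cT^i/t\cT^i\to T^i\to\ker\bigl(t\colon\cT^{i+1}\to\cT^{i+1}\bigr)\to0
\qquad(i\ge1).
\]
For $i=1$ one starts with the corresponding sequence for $\Hom_\cR(\cI,\cA)$ and
divides its first two terms by the image of $A^n$. Therefore
\begin{equation}\label{taui}
\tau_i(X)=r_i+\kappa_i+\kappa_{i+1}\qquad(i\ge1).
\end{equation}

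The modules $\cT^1,\dots,\cT^{n-1}$ are stalks of coherent sheaves whose
supports are finite over the disc. After shrinking the disc, these sheaves are
flat over it outside $t=0$. The same sequences at the points of $X_s$ then show
that $\sum_{x\in X_s}\tau_i(X_s,x)=r_i$ for $i\le n-2$. Take the alternating sum
of \eqref{taui} over $2\le i\le n-2$. Since $n$ is even, the result is
\[
\rho(X)=\rho(X_s)+\kappa_2+\kappa_{n-1}.
\]

The $t$-power torsion of $\cT^i$ is $\HH^0_\mm(\cT^i)$. Multiplication by $t$ has
kernels of equal dimension on a module of finite length and on its Matlis dual.
So Lemma~\ref{torsion} gives $\kappa_{n-1}=\kappa_2$, that is,
\begin{equation}\label{kappa}
\kappa_2=\tfrac12\bigl(\rho(X)-\rho(X_s)\bigr).
\end{equation}

Finally we use the theorem of Greuel and Looijenga \cite[\S2]{GL} that, for any
isolated singularity, the Zariski tangent space of $S$ at the general point of
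the arc has dimension $\dim\cT^1/t\cT^1$. By \eqref{taui} this means
$\dim T_sS=\tau_1(X)-\kappa_2$. Together with \eqref{kappa} it proves
\eqref{cons}.

For A), choose an arc whose points $s\neq0$ are general points of the given
component. Then $\dim T_sS$ is the dimension of that component. If $X_s$ is
smooth, then $\rho(X_s)=0$, and $S$ is smooth at $s$ by openness of versality.
This gives B). For C), note that $\tau_1(X)$ is the embedding dimension of $S$.
A component of $S$ has dimension at most $\tau_1(X)$, with equality if and only
if $S$ is smooth.
\end{proof}

\begin{remark}
Parts B) and C) remain true, with the same proof, if the general fibre is
allowed to have complete intersection singularities. By \eqref{kappa}, the
alternating sum $\rho$ is upper semicontinuous along arcs, and its parity is
constant. If $\rho$ drops in some deformation, then $X$ is obstructed.
\end{remark}

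\begin{example}\label{exsing}
(i) The cone in $\CC^6$ over an elliptic normal sextic has $\tau_1=7$ and a
smoothing component of dimension $5$; see \cite{P,Me}.
Theorems~\ref{thmdual} and \ref{thmcons} give $\tau_4=\tau_2$ and
$2\tau_2-\tau_3=4$.

(ii) The cone in $\CC^7$ over the del Pezzo surface of degree six is an isolated
Gorenstein singularity of codimension four. It has smoothing components of
dimensions $1$ and $2$; see \cite{Al}. So the parity hypothesis in
Theorem~\ref{thmcons} cannot be dropped.
\end{example}

\section{The exterior square and the symbolic square}\label{secEM}

We turn to the symmetric part $P^+$. The ring $R$ need not be regular here.

\begin{proposition}\label{wedge}
Let $I$ be Gorenstein of grade four. Then $\wedge^2I$ is killed by $I$ and is a
perfect $R$-module of grade four. In particular
$\Ass(\wedge^2I)\subseteq\Ass(A)$.
\end{proposition}

\begin{proof}
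Put $W=\wedge^2I$. By Proposition~\ref{square}(i) it is a summand of
$\Tor_2^R(A,A)$, so $IW=0$. It is non-zero because $I$ needs at least four
generators.

The chain map $F\to P^+$, $x\mapsto\frac12(1\otimes x+x\otimes1)$, is bijective
on $\HH_0$, so it splits the morphism $P^+\to\HH_0(P^+)=A$. As $\HH_1(P^+)=0$,
we get
\[
P^+\simeq A\oplus C,\qquad C=\tau_{\ge2}P^+ .
\]
Applying $\dagger$ gives a second decomposition,
\[
P^+\simeq A(-D)[4]\oplus C^\dagger .
\]
By Lemma~\ref{vanish}, $\Ext^j_R(C,R)=0$ for $j<6$. So $C^\dagger$ has no
homology above degree $2$. Applying $\tau_{\ge2}$ to the second decomposition,
we find $C\simeq A(-D)[4]\oplus W[2]$. Hence
\begin{equation}\label{split}
P^+\simeq A\ \oplus\ W[2]\ \oplus\ A(-D)[4].
\end{equation}
In particular $W$ has finite projective dimension.

Now apply $\dagger$ to \eqref{split}. It exchanges the two outer summands, so
\[
P^+\simeq A\ \oplus\ (W[2])^\dagger\ \oplus\ A(-D)[4].
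\]
Compare the homology of these two decompositions. If $M$ is finitely generated
and $A\oplus M\simeq A$, then $M=0$, as one sees by counting generators. So
$(W[2])^\dagger$ has homology only in degree $2$. This says that
$\Ext^p_R(W,R)=0$ for $p\ne4$. Thus $W$ is perfect of grade four.

Let $\fp\in\Ass W$. Then $\fp\supseteq I$, and $\depth R_\fp=\pd W_\fp=4$ by the
Auslander--Buchsbaum formula. Since $\pd A_\fp=4$, the same formula gives
$\depth A_\fp=0$. So $\fp\in\Ass A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEM}]
By Proposition~\ref{wedge}, the natural map
\begin{equation}\label{inj}
W=\wedge^2I\longrightarrow\bigoplus_{\fp\in\Ass A}W_\fp
\end{equation}
is injective.

A) Let $f_1,\dots,f_\mu$ be minimal generators of $I$, and let
$f=\sum a_if_i\in I^{(2)}$. For each $j$ and each $\fp\in\Ass A$, the image of
$f\wedge f_j$ in $W_\fp$ lies in $IW_\fp=0$. By \eqref{inj}, $f\wedge f_j=0$.

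The module $I/\fa I$ is free over $R/\fa$ on the classes of the $f_i$. Hence
$W/\fa W$ is free on the classes of the $f_i\wedge f_j$ with $i<j$. The relation
$\sum_ia_i\,f_i\wedge f_j=0$ therefore gives $a_i\in\fa$ for all $i\ne j$. As $j$
is arbitrary and $\mu\ge2$, all $a_i$ lie in $\fa$. So $f\in\fa I$.

B) The element $f\wedge g$ is non-zero in $W/\mm W=\wedge^2(I/\mm I)$. By
\eqref{inj} it is non-zero in $W_\fp$ for some minimal prime $\fp$ of $I$. Since
$I_\fp=\fp R_\fp$ and $IW=0$, we have
$W_\fp=\wedge^2(\fp R_\fp/\fp^2R_\fp)$. Hence $f$ and $g$ are linearly
independent in $\fp R_\fp/\fp^2R_\fp$.
\end{proof}

Let $\Lambda$ be a ring and $A$ a local $\Lambda$-algebra essentially of finite
type. An \emph{evolution} of $A$ is a surjection $A'\to A$ of such algebras for
which $\Omega_{A'/\Lambda}\otimes_{A'}A\to\Omega_{A/\Lambda}$ is an isomorphism.
Mazur's question whether evolutions are isomorphisms arose from the comparison
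of Galois deformation rings with Hecke algebras \cite{EM}.

\begin{corollary}
Let $\Lambda$ be a regular ring containing $1/2$, for instance $\mathbb Z_p$ with
$p$ odd. Let $R$ be the localization of a polynomial ring over $\Lambda$ at a
prime ideal. If $A=R/I$ is reduced, generically separable over $\Lambda$, and
Gorenstein of codimension four, then every evolution of $A$ is an isomorphism.
\end{corollary}

\begin{proof}
For reduced and generically separable $A$, the conclusion is equivalent to
$I^{(2)}\subseteq\mm I$ by \cite[Theorem 1]{EM}. Apply Theorem~\ref{thmEM}.
\end{proof}

\begin{remark}
(i) In Theorem~\ref{thmEM}A) one cannot weaken ``Gorenstein'' to ``perfect''.
The counterexamples of \cite{EM} in characteristic $p$ are monomial curves in
four variables. Adding a fifth variable to the ring and to the ideal gives
perfect counterexamples of grade four.

(ii) Part B) fails for three generators. In the ideal of $2\times2$ minors of a
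generic $3\times3$ matrix, the three minors taken from two fixed rows belong to
a minimal generating set, but they generate an ideal of height two.
\end{remark}

\section{Appendix: The square of a resolution}

\begin{proof}[Proof of Proposition~\ref{square}]
A homotopy equivalence $F\to F'$ of free complexes induces a quasi-isomorphism
$F\otimes F\to F'\otimes F'$ which commutes with $\sigma$. So $P^\pm$ does not
depend on the choice of resolution, up to isomorphism in the derived category.

(i) We have $F_0=R$ and $F/F_0=G[1]$, where $G$ is a resolution of $I$. The
subcomplex $U=F_0\otimes F+F\otimes F_0$ of $F\otimes F$ is stable under $\sigma$.
The maps $x\mapsto1\otimes x\pm x\otimes1$ identify $U^+$ with $F$ and $U^-$ with
$G[1]$. The quotient by $U$ is $G[1]\otimes G[1]\simeq(G\otimes G)[2]$, on which
$\sigma$ acts as the negative of the involution of $G\otimes G$. This gives
exact sequences of complexes
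\begin{gather*}
0\to F\to P^+\to(G\otimes G)^-[2]\to0,\\
0\to G[1]\to P^-\to(G\otimes G)^+[2]\to0 .
\end{gather*}
Here $\HH_0(G\otimes G)=I\otimes I$, whose invariant and anti-invariant parts are
$S_2(I)$ and $\wedge^2I$. The first sequence gives the assertions on $P^+$. The
second gives $\HH_0(P^-)=0$ and an exact sequence
\[
0\to\HH_2(P^-)\to S_2(I)\xrightarrow{\ \partial\ }I\to\HH_1(P^-)\to0 .
\]
For $x,y\in F_1$ we have
\[
d(x\otimes y+y\otimes x)=1\otimes z-z\otimes1,\qquad z=(dx)y+(dy)x,
\]
and $dz=2(dx)(dy)$. So $\partial$ is the multiplication map, up to a unit. Its
kernel is $\delta$ and its cokernel is $I/I^2$.

(ii) As $\HH_0(P^-)=0$, the complex $P^-$ is a summand of
$\tau_{\ge1}(F\otimes F)$. So \eqref{quillen} restricts to a morphism
$P^-\to L$. It is bijective on $\HH_1$, because $\HH_1(P^+)=0$. To see that it is
bijective on $\HH_2$, we must show that the products of elements of
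$\Tor_1^R(A,A)$ span exactly $\HH_2(P^+)$.

For this we replace $F$ by a free resolution with $F_0=R$ which is a
graded-commutative differential algebra. The proof of (i) applies to it
unchanged. Then $\Tor_1^R(A,A)$ is spanned by the classes of the cycles
$u_x=1\otimes x-x\otimes1$ with $x\in F_1$. Since $\sigma$ is an algebra
automorphism and $\sigma u_x=-u_x$, the product $u_xu_y$ lies in $P^+$. Its
component in $F_1\otimes F_1$ is $y\otimes x-x\otimes y$. Under the isomorphism
$\HH_2(P^+)\simeq\wedge^2I$ of (i), its class therefore corresponds to
$dx\wedge dy$, up to a unit. These elements span $\wedge^2I$, as required.

(iii) Since $I$ is Gorenstein, $\Hom_R(F,R(-D))\otimes R[c]$ is again a free
resolution of $A$. Its tensor square is
\[
\Hom_R(F\otimes F,R(-2D))\otimes\bigl(R[c]\otimes R[c]\bigr).
\]
The involution acts on the first factor as the transpose of $\sigma$, and on the
second as $(-1)^c$. Hence $F\otimes F\simeq(F\otimes F)^\dagger$, by an
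isomorphism under which $\sigma$ corresponds to $(-1)^c$ times its transpose.
Taking eigencomplexes finishes the proof.
\end{proof}

\end{document}
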